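# Wilson series are Fourier series: a short proof of the Valdivia–Vogt tables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bargetz, Debrouwere and Nigsch proved that the coefficients in a Wilson basis with a smooth compactly supported window realize all seventeen isomorphisms of the Valdivia–Vogt tables at once. We give a short proof of the full theorem. We regard a function $f$ as the curve $t\mapsto(f(t+k/2))_{k\in\mathbb Z}$ in a sequence space. Wilson analysis and synthesis then become Fourier analysis and synthesis of smooth curves, by two identities that do not depend on the sequence space. The proof uses neither modulation spaces nor Grothendieck's theorem that $s'\widehat\otimes s$ is bornological.

## 1. The theorem

Let $\mathbb N=\{0,1,\dots\}$. For $\psi\in\mathscr D(\mathbb R)$, the *Wilson system* $(\psi_{k,n})_{(k,n)\in\mathbb Z\times\mathbb N}$ is defined by

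$$
\psi_{k,0}(t+k)=\psi(t),\qquad 
\psi_{k,n}\big(t+\tfrac k2\big)=\psi(t)\,\frac{e^{2\pi int}+(-1)^{k+n}e^{-2\pi int}}{\sqrt2}\quad(n\ge1).
\tag{1}
$$

These systems are due to Daubechies, Jaffard and Journé [5]. For suitable $\psi\in\mathscr D$ they are orthonormal bases of $L^2(\mathbb R)$ [9, Cor. 8.5.5].

**Theorem 1** (Bargetz–Debrouwere–Nigsch [4]). *Let $\psi\in\mathscr D(\mathbb R)$ be any window whose Wilson system is an orthonormal basis of $L^2(\mathbb R)$, and let $1\le p\le\infty$. The map*

$$\Phi f=\big(\langle f,\overline{\psi_{k,n}}\rangle\big)_{k,n},\qquad f\in\mathscr D',$$

*restricts to a topological isomorphism from each space in an upper row below onto the space beneath it. The first tensor factor is indexed by $k\in\mathbb Z$ and the second by $n\in\mathbb N$.*

$$
\begin{array}{ccccccccc}
\mathscr D&\mathscr D^F&\mathscr S&\mathscr D_{L^p}&\dot{\mathscr B}&\mathscr D_{L^\infty}&\mathscr O_C&\mathscr O_M&\mathscr E\\
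\mathbb C^{(\mathbb Z)}\widehat\otimes_\iota s&\mathbb C^{(\mathbb Z)}\widehat\otimes s&s\widehat\otimes s&\ell^p\widehat\otimes s&c_0\widehat\otimes s&\ell^\infty\widehat\otimes s&s'\widehat\otimes_\iota s&s'\widehat\otimes s&\mathbb C^{\mathbb Z}\widehat\otimes s
\end{array}
$$

$$
\begin{array}{cccccccc}
\mathscr E'&\mathscr O_M'&\mathscr O_C'&\mathscr D'_{L^p}&\dot{\mathscr B}'&\mathscr D'_{L^\infty}&\mathscr S'&\mathscr D'\\
\mathbb C^{(\mathbb Z)}\widehat\otimes s'&s\widehat\otimes_\iota s'&s\widehat\otimes s'&\ell^p\widehat\otimes s'&c_0\widehat\otimes s'&\ell^\infty\widehat\otimes s'&s'\widehat\otimes s'&\mathbb C^{\mathbb Z}\widehat\otimes s'
\end{array}
$$

*The inverse is $\Psi c=\sum c_{k,n}\psi_{k,n}$, with convergence in $\mathscr D'$. The Wilson system is an unconditional basis of every space in the upper rows except $\mathscr D_{L^\infty}$ and $\mathscr D'_{L^\infty}$.*

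Enumerating $\mathbb Z$ as $0,1,-1,2,-2,\dots$ identifies each first factor with its version over $\mathbb N$. This gives the single commutative diagram of [4, Theorem 1.1].

### Previous work

The individual isomorphisms are due to Valdivia [15] and Vogt [16], with additions by Bargetz [1, 3]. Ortner and Wagner [12] gave explicit maps for $\mathscr D_{L^p}$ and $\mathscr D'_{L^p}$, $1<p<\infty$. Bargetz [2] made each table commutative separately.

The only earlier proof of Theorem 1 that I know is the original one [4]. It passes to a Gabor system and proves continuity of Gabor analysis in three groups of cases, and of Gabor synthesis in four. For $\mathscr D_{L^p}$ it uses the sampling theorem for modulation spaces [9, Thm. 12.2.3] and a discrete convolution argument. For $\mathscr O_C$, $\mathscr O_C'$ and $\mathscr O_M'$ it quotes the description of $s'\widehat\otimes_\iota s$ from [1] and Grothendieck's theorem that $s'\widehat\otimes s$ is bornological [10, Ch. II, p. 128].

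Later papers prove related statements. Debrouwere, Neyt and Vindas [8] treat ten spaces on the half-line by direct estimates for a basis derived from wavelets. Their table omits $\mathscr D^F$ and the spaces of $L^p$ type, and they also use Grothendieck's theorem. Debrouwere and Neyt treat translation-modulation invariant spaces by Gabor frames and Pełczyński decomposition [6], and Beurling–Björck spaces by Gabor frames and Wilson bases [7].

### What is new

The contribution is the proof, which is simpler in two ways.

1. **One argument replaces the seven groups of cases.** Proposition 2 handles analysis and synthesis by the identities (2) and (3), with no weights or exponents. Lemma 3, which does not involve the window, recognizes the classical spaces as instances.
2. **The non-elementary inputs disappear.** Modulation spaces are not needed, and Lemma 4 proves directly the facts for which [4] quotes [1] and the bornologicity theorem. A reader who grants the sequence space facts quoted in [4, §2] can skip Section 6.

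The ingredients are classical. Collecting the translates of a function into a sequence is the first step of the Zak transform, which is used in [5]. It also underlies the work of Valdivia and Vogt and Feichtinger's amalgam spaces. The pairing of the frequencies $\pm n$, the transposition step and the closure argument for $\dot{\mathscr B}'$ are as in [4].

## 2. Conventions

Put $\langle x\rangle=1+|x|$. The spaces of rapidly decreasing and of polynomially bounded sequences are $s$ and $s'$. We have $s'=\varinjlim_l\ell^\infty_{-l}$, where $\ell^\infty_{-l}$ has the norm $\sup_k\langle k\rangle^{-l}|x_k|$.

The function spaces are the usual ones [14], and duals carry the strong topology. In particular:

- $\mathscr D^F=\varprojlim_m\mathscr D^m$, where $\mathscr D^m=C^m_c(\mathbb R)$ has its inductive limit topology.
- $\mathscr O_C=\varinjlim_l\mathscr B_{-l}$, where $\mathscr B_{-l}$ is defined by the seminorms $\sup_x\langle x\rangle^{-l}|f^{(j)}(x)|$, $j\in\mathbb N$.
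- $\dot{\mathscr B}$ is the closure of $\mathscr D$ in $\mathscr D_{L^\infty}$.
- $\mathscr D'_{L^1}$ is the dual of $\dot{\mathscr B}$. For $p>1$, $\mathscr D'_{L^p}$ is the dual of $\mathscr D_{L^{p'}}$, where $1/p+1/p'=1$.
- $\dot{\mathscr B}'$ is the closure of $\mathscr E'$ in $\mathscr D'_{L^\infty}$.

An *array* is a family $c=(c_{k,n})$ indexed by $\mathbb Z\times\mathbb N$. Its $n$-th *column* is $c_n=(c_{k,n})_k$. The unit arrays are $e_{k,n}$, and their linear combinations are the *finite arrays*.

We use three textbook facts about tensor products.

**(T1)** Let $\lambda$ be a complete locally convex space, and let $\mu=s$ or $s'$. Then $\lambda\widehat\otimes\mu$ is the space of sequences $(c_n)$ in $\lambda$ defined by the seminorms $\sum_n|a_n|\,q(c_n)$, where $a\in\mu'$ and $q$ is a continuous seminorm on $\lambda$ [11, §41.7]. Sums may be replaced by suprema, since $\mu'$ is stable under multiplication by $\langle n\rangle^2$.

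Thus $\lambda\widehat\otimes s$ is the space $s(\lambda)$ of rapidly decreasing sequences in $\lambda$. Also, $c_0\widehat\otimes\mu$ is the closure of the finite arrays in $\ell^\infty\widehat\otimes\mu$.

**(T2)** If $\lambda$ is a Fréchet space, then $(\lambda\widehat\otimes s)'=\lambda'\widehat\otimes s'$ under the canonical pairing [13, IV.9.9].

**(T3)** The space $\mathbb C^{(\mathbb Z)}\widehat\otimes_\iota s$ is the locally convex direct sum $s^{(\mathbb Z)}$. Its dual is $(s')^{\mathbb Z}=\mathbb C^{\mathbb Z}\widehat\otimes s'$.

## 3. Wilson series as Fourier series

Define operators on $\mathbb C^{\mathbb Z}$ by

$$(\tau x)_k=x_{k-1},\quad (Jx)_k=(-1)^kx_k,\quad (Vx)_k=x_{2k},\quad (Ux)_{2k}=x_k,\quad (Ux)_{2k+1}=0.$$

Let $\lambda$ be a complete locally convex space continuously included in $\mathbb C^{\mathbb Z}$. We call $\lambda$ *admissible* if $\tau^{\pm1},J,U,V$ act continuously on it.

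The *curve* of a function $f$ on $\mathbb R$ is

$$F(t)=\big(f(t+k/2)\big)_{k\in\mathbb Z}.$$

Let $\mathscr E_\lambda$ be the space of all $f$ whose curve lies in $C^\infty(\mathbb R,\lambda)$. It carries the topology of locally uniform convergence in $\lambda$ of all derivatives of $F$. For $\lambda=\mathbb C^{\mathbb Z}$ we have $\mathscr E_\lambda=\mathscr E$ and $s(\lambda)=s^{\mathbb Z}$.

For each $k$, all the functions $\psi_{k,n}$ are supported in the compact set $K_k=\{k/2,k\}+\operatorname{supp}\psi$. The family $(K_k)$ is locally finite, and $|\psi_{k,n}|\le\sqrt2\|\psi\|_\infty$. So for $c\in s^{\mathbb Z}$ the series $\Psi c$ converges absolutely and locally uniformly.

**Proposition 2.** *For every admissible $\lambda$, the map $\Phi:\mathscr E_\lambda\to s(\lambda)$ is a topological isomorphism with inverse $\Psi$.*

*Proof. Analysis.* Let $f\in\mathscr E_\lambda$ have the curve $F$, and put

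$$h_n=\int_{\mathbb R}\overline{\psi(t)}F(t)\,e^{-2\pi int}\,dt\in\lambda\qquad(n\in\mathbb Z).$$

By (1), the columns of $c=\Phi f$ are

$$
c_0=Vh_0,\qquad c_n=\frac{h_n+(-1)^nJh_{-n}}{\sqrt2}\quad(n\ge1).
\tag{2}
$$

The curve $\overline\psi F$ is smooth and compactly supported. So for each $m\in\mathbb N$ and each continuous seminorm $q$ on $\lambda$, integration by parts gives

$$|2\pi n|^m q(h_n)\le\int_{\mathbb R} q\big((\overline\psi F)^{(m)}(t)\big)\,dt .$$

The right side is a continuous seminorm on $\mathscr E_\lambda$. Hence $\Phi:\mathscr E_\lambda\to s(\lambda)$ is continuous.

*Synthesis.* For $c\in s(\lambda)$, form the Fourier series

$$G(t)=Uc_0+\sum_{n\ge1}\frac{e^{2\pi int}c_n+(-1)^ne^{-2\pi int}Jc_n}{\sqrt2}.$$

Its coefficients decrease rapidly, and $m$ differentiations cost only a factor $(2\pi n)^m$. So $c\mapsto G$ is continuous from $s(\lambda)$ to $C^\infty(\mathbb R,\lambda)$. By (1),

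$$\Psi c(x)=\sum_{k}\psi(x-k/2)\,G(x-k/2)_k .$$

Put $x=t+j/2$ and $l=j-k$. We find that the curve of $\Psi c$ is

$$
F(t)=\sum_{l\in\mathbb Z}\psi(t+l/2)\,\tau^l\,G(t+l/2).
\tag{3}
$$

On a compact interval only a fixed finite set of indices $l$ contributes. Hence $G\mapsto F$ is continuous on $C^\infty(\mathbb R,\lambda)$, and $\Psi:s(\lambda)\to\mathscr E_\lambda$ is continuous.

*Inversion.* It suffices to take $\lambda=\mathbb C^{\mathbb Z}$, since the maps for other $\lambda$ are restrictions. Orthonormality gives $\Phi\Psi c=c$ for finite arrays, which are dense in $s^{\mathbb Z}$. The orthonormal expansion in $L^2$ gives $\Psi\Phi f=f$ for $f\in\mathscr D$, which is dense in $\mathscr E$. Both identities extend by continuity. ∎

## 4. The classical spaces are spaces of curves

A *weight* is a sequence $w:\mathbb Z\to[0,\infty)$. We also regard it as the step function equal to $w_k$ on $[k/2,(k+1)/2)$.

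**Lemma 3.** *Let $1\le p\le\infty$ and let $W$ be a set of weights. Suppose that*

$$\lambda=\{x\in\mathbb C^{\mathbb Z}:\|wx\|_{\ell^p}<\infty\text{ for all }w\in W\},$$

*with these seminorms, is admissible. Then*

$$\mathscr E_\lambda=\{f\in C^\infty(\mathbb R):\|wf^{(j)}\|_{L^p}<\infty\text{ for all }w\in W,\ j\in\mathbb N\},$$

*and these seminorms define its topology.*

*Proof.* Let $f$ be smooth, and let $F_j$ be the curve of $f^{(j)}$. Put $I=[0,\frac12]$ and $q(x)=\|wx\|_{\ell^p}$. Then

$$
\|wf^{(j)}\|_{L^p}\ \le\ \sup_{t\in I}q(F_j(t))\ \le\ 2\|wf^{(j)}\|_{L^p}+\|wf^{(j+1)}\|_{L^p}.
\tag{4}
$$

The first inequality holds because its left side is the $L^p(I)$ norm of $q\circ F_j$. For the second, apply

$$\sup_I|g|\le2\int_I|g|+\int_I|g'|\le 2\|g\|_{L^p(I)}+\|g'\|_{L^p(I)}$$

to $g=w_kf^{(j)}(\cdot+k/2)$ and take $\ell^p$ norms in $k$.

Since $F_j(t+\frac12)=\tau^{-1}F_j(t)$, the middle terms of (4) define the topology of $\mathscr E_\lambda$. It remains to show that $f\in\mathscr E_\lambda$ when they are all finite. In that case every $F_j$ is locally bounded in $\lambda$. Taylor's formula gives, in each coordinate,

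$$F_j(t+h)-F_j(t)-hF_{j+1}(t)=h^2\int_0^1(1-u)F_{j+2}(t+uh)\,du .$$

By Minkowski's inequality, this is $O(h^2)$ in each seminorm $q$. So $F_j'=F_{j+1}$ in $\lambda$ for all $j$, and $F_0$ is smooth. ∎

The lemma yields the following list.

| $W$ | exponent | $\lambda$ | $\mathscr E_\lambda$ |
|---|---|---|---|
| all weights | $\infty$ | $\mathbb C^{(\mathbb Z)}$ | $\mathscr D^F$ |
| $\langle k\rangle^l$, $l\in\mathbb N$ | $\infty$ | $s$ | $\mathscr S$ |
| the single weight $1$ | $p\in[1,\infty]$ | $\ell^p$ | $\mathscr D_{L^p}$ |
| the single weight $\langle k\rangle^{-l}$ | $\infty$ | $\ell^\infty_{-l}$ | $\mathscr B_{-l}$ |
| rapidly decreasing weights | $\infty$ | $s'$ | $\mathscr O_M$ |
| finitely supported weights | $\infty$ | $\mathbb C^{\mathbb Z}$ | $\mathscr E$ |

Each of these complete spaces $\lambda$ is admissible, because for $w\in W$ the weights $\tau^{\pm1}w$, $Uw$ and $Vw$ are dominated by multiples of members of $W$. The last column restates the standard seminorms of the function spaces. Two rows deserve a comment.

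For $\mathscr O_M$, the usual weights are $|\varphi|$ with $\varphi\in\mathscr S$. Each of them is dominated by a rapidly decreasing step weight. Conversely, such a step weight $w$ is dominated by $\sum_kw_k\chi(\cdot-k/2)\in\mathscr S$, where $1_I\le\chi\in\mathscr D$.

For $\mathscr D^F$, the seminorms $\max_{j\le m}\|wf^{(j)}\|_\infty$ are continuous on $\mathscr D^m$. They also define its topology. Indeed, let $\rho$ be a continuous seminorm on $\mathscr D^m$, and let $(\chi_i)_{i\ge1}$ be a locally finite partition of unity in $\mathscr D$. There are constants $M_i$ with $\rho(\chi_if)\le M_i\max_{j\le m}\sup_{\operatorname{supp}\chi_i}|f^{(j)}|$. Choosing $w\ge2^iM_i$ on each $\operatorname{supp}\chi_i$ gives $\rho(f)\le\max_{j\le m}\|wf^{(j)}\|_\infty$.

## 5. Proof of Theorem 1

We need one more known fact about sequence spaces [1, 10]. It is proved in Section 6.

**Lemma 4.** *We have $s'\widehat\otimes_\iota s=\varinjlim_l s(\ell^\infty_{-l})$. This space and $s\widehat\otimes s'$ are each other's strong duals under the pairing $\sum c_{k,n}v_{k,n}$. The same holds with the two indices interchanged.*

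**Test functions.** Proposition 2, the list in Section 4 and (T1) prove the assertion for $\mathscr D^F$, $\mathscr S$, $\mathscr D_{L^p}$ ($1\le p\le\infty$), $\mathscr O_M$ and $\mathscr E$. The other three spaces are obtained from the list by inductive limits and closure.

- The isomorphisms $\Phi:\mathscr B_{-l}\to s(\ell^\infty_{-l})$ pass to the inductive limit. By Lemma 4, they give $\mathscr O_C\cong s'\widehat\otimes_\iota s$.
- The sets $K_k$ are compact and form a locally finite family. So $\Phi$ and $\Psi$ map steps into steps of the inductive limits $\mathscr D=\varinjlim\mathscr D_{[-N,N]}$ and $s^{(\mathbb Z)}=\varinjlim s^{\{-N,\dots,N\}}$. The steps are topological subspaces of $\mathscr E$ and $s^{\mathbb Z}$. Hence $\Phi:\mathscr D\to s^{(\mathbb Z)}$ is an isomorphism.
- The isomorphism $\mathscr D_{L^\infty}\to\ell^\infty\widehat\otimes s$ maps the closure of $\mathscr D$ onto the closure of $s^{(\mathbb Z)}$. Thus it maps $\dot{\mathscr B}$ onto $c_0\widehat\otimes s$.

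**Distributions.** Let $X$ be one of $\mathscr E$, $\mathscr O_M$, $\mathscr O_C$, $\dot{\mathscr B}$, $\mathscr D_{L^{p'}}$ ($1\le p'<\infty$), $\mathscr S$, $\mathscr D$, and let $Y=\Phi X$. Complex conjugation is a homeomorphism of both spaces. So $c\mapsto\overline{\Psi\overline c}$ is a linear isomorphism $Y\to X$ that sends $e_{k,n}$ to $\overline{\psi_{k,n}}$.

Its transpose is an isomorphism $X'\to Y'$ of strong duals. It sends $u$ to the functional whose value at $e_{k,n}$ is $\langle u,\overline{\psi_{k,n}}\rangle$. By (T2), (T3) and Lemma 4, evaluation at the unit arrays identifies $Y'$ with the space beneath $X'$ in the second table. Under this identification the transpose is $\Phi$.

Only $\dot{\mathscr B}'$ remains. It is the closure of $\mathscr E'$ in $\mathscr D'_{L^\infty}$. Its image is therefore the closure of $\mathbb C^{(\mathbb Z)}\widehat\otimes s'$ in $\ell^\infty\widehat\otimes s'$, which is $c_0\widehat\otimes s'$.

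**The basis.** Consider any array space in the tables whose first factor is not $\ell^\infty$. By (T1), (T3) and the proof of Lemma 4, the finite arrays are dense in it, and its topology is defined by seminorms that are monotone in the moduli of the entries. Hence $c=\sum c_{k,n}e_{k,n}$ unconditionally. Now apply $\Phi^{-1}$, which sends $e_{k,n}$ to $\psi_{k,n}$. This proves the basis assertion, and the case of $\mathscr D'$ gives $\Phi^{-1}=\Psi$ on all the spaces. ∎

## 6. Proof of Lemma 4

Put $Q=\varinjlim_l s(\ell^\infty_{-l})$ and $P=s\widehat\otimes s'$. Products, moduli and inequalities of arrays are taken entrywise.

For $A=P$ or $Q$, let $A^\times$ be the space of arrays $b$ with $\|ab\|_\infty<\infty$ for all $a\in A$, with these seminorms. We may equally use $\|ab\|_1$, since $A$ is stable under multiplication by $\langle k\rangle^2\langle n\rangle^2$. Like every Hausdorff space defined by weighted $\ell^1$ conditions, $A^\times$ is complete and contains the finite arrays as a dense subspace.

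An array lies in $Q$ exactly when it is dominated by $\langle k\rangle^l|a_n|$ for some $l\in\mathbb N$ and $a\in s$. So (T1) says that $P=Q^\times$ topologically. We show that also $Q=P^\times$.

**Step 1: $Q=P^\times$ as sets.** Clearly $Q\subset P^\times$. Let $c\in P^\times$. Since $P$ contains all rapidly decreasing arrays, there are $M$ and $r\in\mathbb N$ with $|c_{k,n}|\le M\langle k\rangle^r\langle n\rangle^r$. Fix $m\in\mathbb N$ and put

$$\Omega=\{(k,n):\langle k\rangle\le\langle n\rangle^{r+m}\}.$$

The array $v=\langle n\rangle^m1_\Omega$ lies in $P$, because $\langle k\rangle^lv_{k,n}\le\langle n\rangle^{l(r+m)+m}$ for every $l$. Hence $\langle n\rangle^m|c_{k,n}|$ is bounded on $\Omega$. Outside $\Omega$ it is at most $M\langle k\rangle^{r+1}$. Since $r$ does not depend on $m$, we get $c\in s(\ell^\infty_{-r-1})\subset Q$.

**Step 2: the topologies.** Recall that $\iota$ is the finest locally convex topology making $(x,a)\mapsto x\otimes a$ separately continuous. The inclusions

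$$s'\otimes_\iota s\longrightarrow Q\longrightarrow P^\times$$

are continuous. For the first, this is because $\otimes$ maps each $\ell^\infty_{-l}\times s$ continuously into $s(\ell^\infty_{-l})$. For the second, apply the Banach–Steinhaus theorem on each Fréchet space $s(\ell^\infty_{-l})$.

The finite arrays are dense in all three spaces. In the first this follows from separate continuity. In $Q$, the truncations of $c\in s(\ell^\infty_{-l})$ converge to $c$ in $s(\ell^\infty_{-l-1})$.

Let $\rho$ be a continuous seminorm on $s'\otimes_\iota s$, and put $v_{k,n}=\rho(e_{k,n})$. A separately continuous bilinear map on the product of Fréchet spaces $\ell^\infty_{-l}\times s$ is continuous. So for every $l$ there are $M$ and $m$ with $v_{k,n}\le M\langle k\rangle^{-l}\langle n\rangle^m$. Thus $v\in P$, and $\rho(c)\le\|vc\|_1$ for all finite arrays $c$.

The three topologies therefore agree on the finite arrays. By density, both inclusions are topological embeddings. Since $P^\times$ is complete, Step 1 gives $s'\widehat\otimes_\iota s=Q=P^\times$ topologically.

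**Step 3: duality.** Let $\{A,B\}=\{P,Q\}$, so that $A=B^\times$ and $B=A^\times$. Every element of $B$ defines a continuous functional on $A$. Conversely, a continuous functional on $A$ is bounded by $a\mapsto\|ab\|_1$ for some $b\in B$. Its values at the $e_{k,n}$ form an array dominated by $|b|$, which lies in $B$ and represents the functional by density. So $A'=B$.

If $H\subset A$ is bounded, then $h=\sup_{a\in H}|a|$ lies in $B^\times=A$. Hence the sets $\{a:|a|\le|h|\}$, $h\in A$, form a fundamental system of bounded sets. The supremum of $|\sum a_{k,n}b_{k,n}|$ over such a set is $\|hb\|_1$. So the strong topology on $A'$ is the topology of $A^\times=B$.

Nothing in this proof depends on which index runs over $\mathbb Z$ and which over $\mathbb N$, so they may be interchanged. ∎

## References

1. C. Bargetz, A sequence space representation of L. Schwartz' space $\mathscr O_C$, *Arch. Math.* 98 (2012), 317–326.
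2. C. Bargetz, Commutativity of the Valdivia–Vogt table of representations of function spaces, *Math. Nachr.* 287 (2014), 10–22.
3. C. Bargetz, Completing the Valdivia–Vogt tables of sequence-space representations of spaces of smooth functions and distributions, *Monatsh. Math.* 177 (2015), 1–14.
4. C. Bargetz, A. Debrouwere, E. A. Nigsch, Sequence space representations for spaces of smooth functions and distributions via Wilson bases, *Proc. Amer. Math. Soc.* 150 (2022), 3841–3852; arXiv:2107.00245.
5. I. Daubechies, S. Jaffard, J.-L. Journé, A simple Wilson orthonormal basis with exponential decay, *SIAM J. Math. Anal.* 22 (1991), 554–572.
6. A. Debrouwere, L. Neyt, Sequence space representations for translation-modulation invariant function and distribution spaces, arXiv:2111.00334.
7. A. Debrouwere, L. Neyt, Sequence space representations of Beurling–Björck spaces via Gabor frames and Wilson bases, arXiv:2508.05565.
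8. A. Debrouwere, L. Neyt, J. Vindas, Explicit commutative sequence space representations of function and distribution spaces on the real half-line, arXiv:2109.08488.
9. K. Gröchenig, *Foundations of Time-Frequency Analysis*, Birkhäuser, 2001.
10. A. Grothendieck, *Produits tensoriels topologiques et espaces nucléaires*, Mem. Amer. Math. Soc. 16, 1955.
11. G. Köthe, *Topological Vector Spaces II*, Springer, 1979.
12. N. Ortner, P. Wagner, Explicit representations of L. Schwartz' spaces $\mathscr D_{L^p}$ and $\mathscr D'_{L^p}$ by the sequence spaces $s\widehat\otimes\ell^p$ and $s'\widehat\otimes\ell^p$, respectively, for $1<p<\infty$, *J. Math. Anal. Appl.* 404 (2013), 1–10.
13. H. H. Schaefer, *Topological Vector Spaces*, Springer, 1971.
14. L. Schwartz, *Théorie des distributions*, Hermann, 1966.
15. M. Valdivia, *Topics in Locally Convex Spaces*, North-Holland, 1982.
16. D. Vogt, Sequence space representations of spaces of test functions and distributions, in *Functional Analysis, Holomorphy, and Approximation Theory* (Rio de Janeiro, 1979), Dekker, 1983, 405–443.
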